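# Global regularity for the planar Navier–Stokes/Q-tensor system from one trilinear estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paicu and Zarnescu proved that the corotational Beris–Edwards system on $\mathbb R^2$ propagates $H^{s+1}\times H^s$ regularity for all time. We give a short proof for every real $s\ge0$, with a doubly exponential bound. In Fourier variables, all quadratic terms in the $H^s$ energy identity are dominated by the integral that arises for the Navier–Stokes equations alone. Ladyzhenskaya's inequality and the linear Gronwall lemma then close the estimate.

## 1. Introduction

### The system

Let $\mathbb S$ be the space of real symmetric traceless $N\times N$ matrices, $N\in\{2,3\}$. Write $Q:R=\sum Q_{ij}R_{ij}$, $|Q|^2=Q:Q$ and $[Q,R]=QR-RQ$. Fix $a,b\in\mathbb R$ and $c,\nu,\Gamma,L>0$. For $w:\mathbb R^2\to\mathbb R^2$ and $Q:\mathbb R^2\to\mathbb S$, set

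$$
\begin{aligned}
\Omega(w)_{ij}&=\tfrac12(\partial_jw_i-\partial_iw_j),\\
B(w,Q)&=[\Omega(w),Q]-w\cdot\nabla Q,\\
\sigma(Q)_{ij}&=[Q,\Delta Q]_{ij}-\partial_iQ:\partial_jQ,\\
f(Q)&=-aQ+b\big(Q^2-\tfrac1N|Q|^2I\big)-c|Q|^2Q .
\end{aligned}
$$

Here $i,j\in\{1,2\}$, and $\Omega(w)$ is extended by zeros if $N=3$. Both $B(w,Q)$ and $f(Q)$ take values in $\mathbb S$. The system studied in [1] is

$$
\begin{aligned}
\partial_tQ&=\Gamma L\Delta Q+B(u,Q)+\Gamma f(Q),\\
\partial_tu&=\nu\Delta u+\operatorname{div}\big(L\sigma(Q)-u\otimes u\big)+\nabla p,\qquad \operatorname{div}u=0,
\end{aligned}\tag{1}
$$

where $(\operatorname{div}\sigma)_i=\sum_j\partial_j\sigma_{ij}$. A multiple of the identity in the stress has been absorbed into $p$. Solutions are understood in the sense of distributions.

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. The $L^2$ inner product is $(\cdot,\cdot)$. The $H^r$ inner product is $(v,w)_r=(\Lambda^rv,\Lambda^rw)$, and $\|\cdot\|_r$ is the $H^r$ norm. It is convenient to put

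$$
U=(u,\sqrt L\,\Lambda Q),\qquad\text{so that}\qquad \|U\|_r^2=\|u\|_r^2+L\|Q\|_{r+1}^2 .
$$

Let $\mu=\min(\nu,\Gamma L)$. Unless stated otherwise, $C$ depends only on $s$ and the coefficients of (1).

**Theorem.** *Let $s\ge0$, let $\bar Q\in H^{s+1}(\mathbb R^2;\mathbb S)$, and let $\bar u\in H^s(\mathbb R^2;\mathbb R^2)$ be divergence free.*

*(i) System (1) has a global solution with initial value $(\bar Q,\bar u)$ such that*

$$
Q\in L^\infty_{loc}([0,\infty);H^{s+1})\cap L^2_{loc}([0,\infty);H^{s+2}),\qquad
u\in L^\infty_{loc}([0,\infty);H^{s})\cap L^2_{loc}([0,\infty);H^{s+1}).
$$

*For all $t\ge0$ it satisfies*

$$
\|U(t)\|_s^2+\mu\int_0^t\|U\|_{s+1}^2\,d\tau\le\|\bar U\|_s^2\exp\Big(C\big(1+\|\bar U\|_0^4\big)e^{Ct}\Big).\tag{2}
$$

*(ii) Suppose $s>1$. Put $\varphi=L\|\nabla Q\|_s^2+\|u\|_s^2$ and $A=e+\|\bar Q\|_{s+1}+\|\bar u\|_s$. There is a constant $C_*$, depending only on the data, $s$ and the coefficients, such that for all $t\ge0$*

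$$
\varphi(t)-\varphi(0)\le e^{e^{C_*t}}-e\le A^{e^{e^{C_*t}}}-A^e.\tag{3}
$$

The main theorem of Paicu and Zarnescu [1, Theorem 1] is the existence statement for $s>1$, with the bound $\varphi(t)\le A^{e^{e^{C_*t}}}$. (Their constant also depends, implicitly, on $s$ and $\nu$.) Estimate (2) has one exponential fewer, and part (ii) serves only to recover the exact form of their bound.

By (3), their inequality holds for all $t$ whenever it holds at $t=0$. This proviso is necessary, since $\varphi(0)\le A^e$ fails for fixed $\bar Q\neq0$ and large $L$. We always have $\varphi(0)\le\max(1,L)A^e$, so (3) gives $\varphi(t)\le\max(1,L)A^{e^{e^{C_*t}}}$ unconditionally.

### Previous results

The proof in [1] starts from a Lyapunov functional and $L^p$ bounds for $Q$. It localises the equations dyadically, applies Bony's decomposition and cancels the leading coupling terms. Sixteen remaining terms and the low frequencies are then estimated separately. The argument closes with the Brezis–Gallouet inequality and a logarithmic Gronwall lemma.

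In [2], Paicu and Zarnescu included flow alignment, reached all $s>0$, and obtained doubly exponential growth for (1). De Anna [3] also proved propagation for $s>0$, as well as uniqueness of weak solutions. Uniqueness was extended to the system with flow alignment in [4], and active liquid crystals were treated in [5]. All these works use Littlewood–Paley theory.

At integer levels one can instead differentiate the equations, as remarked in [1, 5]. Cavaterra, Rocca, Wu and Xu [6] obtained global strong solutions on the torus by direct energy estimates at the level $s=1$, for any alignment parameter.

### What is new

The contribution is the proof. The range of $s$ and the doubly exponential rate were already known.

We keep the cancellation found in [1], but apply it to the whole $H^s$ inner product. It produces the factor $\langle\xi\rangle^{2s}-\langle\eta\rangle^{2s}$, after which we can take absolute values of all Fourier transforms. A single estimate (Lemma 1) then handles transport, corotation and both elastic stresses for all real $s\geq 0$. A one-sided bound on $f'$ (Lemma 2) replaces the Lyapunov functional and the $L^p$ estimates.

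The proof uses no dyadic decomposition, paraproduct, Kato–Ponce estimate, logarithmic inequality or local well-posedness theorem. Nothing is quoted from the liquid crystal literature. Besides basic Fourier analysis, functional analysis and ODE theory, we use two textbook facts [9, Chapter III].

* **Ladyzhenskaya's inequality.** On $\mathbb R^2$, $\|v\|_{L^4}^2\le C\|v\|_0\|v\|_1$.
* **The Aubin–Lions lemma.** Let $D$ be a disc. If $v_n$ is bounded in $L^2(0,T;H^1(D))$ and $\partial_tv_n$ is bounded in $L^2(0,T;H^{-3}(D))$, then $v_n$ is relatively compact in $L^2((0,T)\times D)$.

Estimating a commutator by a pointwise inequality between symbols is a classical device; see for example [8]. Closing the estimate in $L^4$ is Ladyzhenskaya's method for the planar Navier–Stokes equations.

## 2. The nonlinear terms

In this section all fields belong to $\bigcap_rH^r$, and $u,w$ are divergence free.

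### The cancellation

The stress and the operator $B$ are related by

$$
(\operatorname{div}\sigma(Q),w)=-\big(B(w,Q),\Lambda^2Q\big).\tag{4}
$$

To prove this, note that $[Q,\Delta Q]$ is antisymmetric. Integration by parts and cyclicity of the trace show that its contribution to the left side is

$$
-\int[Q,\Delta Q]:\Omega(w)=\int\operatorname{tr}\big(\Omega(w)[Q,\Delta Q]\big)=\int[\Omega(w),Q]:\Delta Q .
$$

Since $\sum_j\partial_j(\partial_iQ:\partial_jQ)=\partial_iQ:\Delta Q+\frac12\partial_i|\nabla Q|^2$, the other part of $\sigma$ contributes $-(w\cdot\nabla Q,\Delta Q)$. The left side of (4) therefore equals $(B(w,Q),\Delta Q)$. Finally, $B(w,Q):Q=-\frac12w\cdot\nabla|Q|^2$ has integral zero, so we may replace $\Delta Q$ by $\Delta Q-Q=-\Lambda^2Q$.

### The trilinear estimate

We will test the two equations of (1) with $L\Lambda^{2s+2}Q$ and $\Lambda^{2s}u$. By (4), the nonlinear terms other than $f$ add up to

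$$
\mathcal N_s=-(u\cdot\nabla u,\Lambda^{2s}u)+L\Big\{\big(B(u,Q),\Lambda^{2s+2}Q\big)-\big(B(\Lambda^{2s}u,Q),\Lambda^2Q\big)\Big\}.
$$

In particular $\mathcal N_0=0$.

**Lemma 1.** *For every $s\ge0$,*

$$
|\mathcal N_s|\le C\,\|U\|_0^{1/2}\,\|U\|_1^{1/2}\,\|U\|_s^{1/2}\,\|U\|_{s+1}^{3/2}.
$$

*Proof.* Let $\int_*$ denote integration over $\{\xi+\eta+\zeta=0\}\subset(\mathbb R^2)^3$, with the measure $d\xi\,d\eta$ normalised so that

$$
\int v_1v_2v_3\,dx=\int_*\hat v_1(\xi)\hat v_2(\eta)\hat v_3(\zeta).
$$

This measure is invariant under permutations of $\xi,\eta,\zeta$. Each term of $B$ contains exactly one derivative. Hence

$$
(B(w,Q),R)=\int_*\beta_{\eta,\zeta}\big(\hat w(\eta),\hat Q(\zeta)\big):\hat R(\xi),\tag{5}
$$

where $\beta_{\eta,\zeta}$ is a bilinear map of norm at most $C(|\eta|+|\zeta|)$. The second term of $\mathcal N_s$ thus equals

$$
L\int_*\big(\langle\xi\rangle^{2s}-\langle\eta\rangle^{2s}\big)\,\beta_{\eta,\zeta}\big(\hat u(\eta),\hat Q(\zeta)\big):\langle\xi\rangle^2\hat Q(\xi).\tag{6}
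$$

Put $g=|\hat U|$ and $m=\max(\langle\xi\rangle,\langle\eta\rangle)$. For $0<r\le1$ we have $1-r^{2s}\le 1-r^{2s+1}\le(2s+1)(1-r)$. Also $|\langle\xi\rangle-\langle\eta\rangle|\le|\xi+\eta|=|\zeta|$. Therefore

$$
\big|\langle\xi\rangle^{2s}-\langle\eta\rangle^{2s}\big|\le(2s+1)\,m^{2s-1}|\zeta| .
$$

The remaining factors satisfy

$$
|\eta|+|\zeta|\le3m,\qquad|\hat u(\eta)|\le g(\eta),\qquad\sqrt L\,|\zeta||\hat Q(\zeta)|\le g(\zeta),\qquad\sqrt L\,\langle\xi\rangle^2|\hat Q(\xi)|\le m\,g(\xi).
$$

So (6) is at most $C\int_*m^{2s+1}g(\xi)g(\eta)g(\zeta)$ in absolute value. The same holds for $(u\cdot\nabla u,\Lambda^{2s}u)$, whose symbol is bounded by $|\eta|\langle\xi\rangle^{2s}\le m^{2s+1}$. We conclude that

$$
|\mathcal N_s|\le C\int_*\max\big(\langle\xi\rangle,\langle\eta\rangle,\langle\zeta\rangle\big)^{2s+1}g(\xi)g(\eta)g(\zeta).
$$

By symmetry we may restrict the integral to $|\xi|\ge|\eta|\ge|\zeta|$, at the cost of a factor $6$. There $|\xi|\le2|\eta|$, so the weight is at most $2^s\langle\xi\rangle^{s+1}\langle\eta\rangle^s$. Define $G$ by $\hat G=g$. It is real because $g$ is real and even, and $\|G\|_r=\|U\|_r$ for all $r$. Then

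$$
\begin{aligned}
|\mathcal N_s|&\le C\int_*\langle\xi\rangle^{s+1}g(\xi)\,\langle\eta\rangle^sg(\eta)\,g(\zeta)\\
&=C\int(\Lambda^{s+1}G)(\Lambda^sG)\,G\,dx\ \le\ C\|G\|_{s+1}\|\Lambda^sG\|_{L^4}\|G\|_{L^4}.
\end{aligned}
$$

Apply Ladyzhenskaya's inequality to the last two factors. ∎

### The polynomial term

**Lemma 2.** *Let $K=|a|+b^2/c$ and $s\ge0$. Then*

$$
(f(Q),Q)_1\le K\|Q\|_1^2,\qquad\|f(Q)\|_{s+1}\le C\big(1+\|Q\|_2^2\big)\|Q\|_{s+1}.
$$

*Proof.* For $Q,R\in\mathbb S$,

$$
\begin{aligned}
f'(Q)R:R&=-a|R|^2+2b\operatorname{tr}(QR^2)-c|Q|^2|R|^2-2c(Q:R)^2\\
&\le\big(|a|+2|b||Q|-c|Q|^2\big)|R|^2\le K|R|^2 .
\end{aligned}
$$

Hence $\partial_jf(Q):\partial_jQ\le K|\partial_jQ|^2$ and $f(Q):Q=\int_0^1f'(\theta Q)Q:Q\,d\theta\le K|Q|^2$. Summing and integrating gives the first inequality.

For $r\ge0$ we have $\langle\xi_1+\dots+\xi_k\rangle^r\le k^r\sum_j\langle\xi_j\rangle^r$. For $\rho>1$, Cauchy–Schwarz gives $\|\hat v\|_{L^1}\le C_\rho\|v\|_\rho$. Young's convolution inequality therefore yields

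$$
\|v_1\cdots v_k\|_r\le C_{k,r,\rho}\sum_j\|v_j\|_r\prod_{i\ne j}\|v_i\|_\rho.\tag{7}
$$

The entries of $f$ are polynomials of degree three without constant term. The second inequality follows from (7) with $r=s+1$ and $\rho=2$. ∎

## 3. Proof of the theorem

### Step 1. Approximation

Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$ and $\mathbb P$ the Leray projection. Let $X_n$ be the closed subspace of $L^2$ consisting of pairs $(Q,u)$ that are fixed by $J_n$, with $Q$ valued in $\mathbb S$ and $\operatorname{div}u=0$. Consider the Friedrichs scheme

$$
\begin{aligned}
\partial_tQ&=\Gamma L\Delta Q+J_n\big(B(u,Q)+\Gamma f(Q)\big),\\
\partial_tu&=\nu\Delta u+J_n\mathbb P\operatorname{div}\big(L\sigma(Q)-u\otimes u\big),
\end{aligned}\tag{8}
$$

with initial value $(J_n\bar Q,J_n\bar u)$. All Sobolev norms are equivalent on $X_n$, so by (7) the right side is a continuous polynomial map of $X_n$ into itself. By Picard's theorem, (8) has a solution, which continues as long as its $L^2$ norm stays bounded. We omit the index $n$ in the next step.

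### Step 2. Uniform bounds

Test (8) with $(L\Lambda^{2s+2}Q,\Lambda^{2s}u)$. This pair lies in $X_n$, so the projections disappear. Using $\|\nabla U\|_s^2=\|U\|_{s+1}^2-\|U\|_s^2$, we obtain for every $s\geq0$

$$
\frac12\frac d{dt}\|U\|_s^2+\mu\|U\|_{s+1}^2\le\mu\|U\|_s^2+\mathcal N_s+\Gamma L\,(f(Q),Q)_{s+1}.\tag{9}
$$

First take $s=0$. Since $\mathcal N_0=0$, Lemma 2 bounds the right side by $\frac\kappa2\|U\|_0^2$, where $\kappa=2(\mu+\Gamma K)$. Hence

$$
\|U(t)\|_0^2+2\mu\int_0^t\|U\|_1^2\,d\tau\le e^{\kappa t}\|\bar U\|_0^2.\tag{10}
$$

In particular, the solution of (8) is global.

Now return to the given $s$. Lemma 1 with Young's inequality, and Lemma 2, give

$$
|\mathcal N_s|\le\frac\mu2\|U\|_{s+1}^2+C\|U\|_0^2\|U\|_1^2\|U\|_s^2,\qquad
\Gamma L\,(f(Q),Q)_{s+1}\le C\big(1+\|U\|_1^2\big)\|U\|_s^2 .
$$

So (9) becomes

$$
\frac d{dt}\|U\|_s^2+\mu\|U\|_{s+1}^2\le h\,\|U\|_s^2,\qquad h=C\big(1+\|U\|_0^2\big)\big(1+\|U\|_1^2\big).\tag{11}
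$$

By (10),

$$
\int_0^th\,d\tau\le C\big(1+\|\bar U\|_0^4\big)e^{2\kappa t}.
$$

Gronwall's lemma gives (2) for the approximate solutions, uniformly in $n$.

### Step 3. Passage to the limit

Fix $T>0$, and take all time norms over $(0,T)$. The entries of $u\otimes u$, $\sigma(Q)$, $B(u,Q)$ and $f(Q)+aQ$ are linear combinations of products $vz$, where

$$
v\ \text{is a component of}\ (u,Q,\nabla Q),\qquad z\ \text{is a component of}\ (u,Q,\nabla u,\nabla Q,\Delta Q,|Q|^2).
$$

By (10) and $H^1\subset L^4$, the factors $v_n$ are bounded in $L^\infty L^2\cap L^2H^1$, and the factors $z_n$ are bounded in $L^2L^2$. Thus $v_nz_n$ is bounded in $L^2L^1\subset L^2H^{-2}$. By (8), $\partial_tU_n$ is bounded in $L^2H^{-3}$, and so is $\partial_tv_n$.

Choose a diagonal subsequence such that, for every $T$,

$$
U_n\rightharpoonup U\quad\text{in }L^2(0,T;H^{s+1})\cap H^1(0,T;H^{-3}).
$$

By Aubin–Lions, $v_n\to v$ strongly in $L^2((0,T)\times D)$ for each disc $D$. Also $z_n\rightharpoonup z$ in $L^2L^2$; for $z_n=|Q_n|^2$, the limit is identified by the strong local convergence of $Q_n$. Therefore $v_nz_n\to vz$ in distributions, and hence weakly in $L^2H^{-2}$.

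The operators $J_n$ are self-adjoint and converge strongly to the identity on every $H^r$. So the limit solves (8) with $J_n$ removed. This is (1), because the range of $\mathbb P-I$ consists of gradients.

Evaluation at time $t$ is a bounded linear map from $H^1(0,T;H^{-3})$ to $H^{-3}$. Thus, for every $t$, we have $U_n(t)\rightharpoonup U(t)$ in $H^{-3}$, and by boundedness also in $H^s$. It follows that $U(0)=\bar U$, and (2) holds by weak lower semicontinuity. This proves (i).

### Step 4. The form (3) of the bound

The second inequality in (3) holds because $y\mapsto A^y$ has derivative at least $1$ for $y\ge0$. For $t\ge1$, the first follows from $\varphi\le\|U\|_s^2$ and (2) by taking $C_*$ large. Since $e^{e^{C_*t}}-e\ge C_*t$, it remains to prove $\varphi(t)\le\varphi(0)+C_*t$ on $[0,1]$.

On this interval $\|U_n\|_s$ is bounded uniformly in $n$. As $s>1$, (11) bounds $\frac d{dt}\|U_n\|_s^2$ from above. By (7), $H^s$ is an algebra. The entries of $B(u,Q)$ are linear combinations of terms $\partial_j(u_iQ_{kl})$ and $u_i\partial_jQ_{kl}$, so (8) bounds $\|\partial_tQ_n\|_{s-1}$. Consequently

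$$
\varphi_n'=\frac d{dt}\Big(\|U_n\|_s^2-L\|Q_n\|_s^2\Big)\le\frac d{dt}\|U_n\|_s^2+2L\|\partial_tQ_n\|_{s-1}\|Q_n\|_{s+1}\le C_* .
$$

Integrate, use $\varphi_n(0)\le\varphi(0)$, and pass to the weak limit. The theorem is proved. ∎

## 4. Supplement: uniqueness

This section is not needed for the theorem. It shows that the same device gives De Anna's uniqueness result [3], and hence the weak–strong uniqueness in [1]. The idea of estimating the difference below the energy level is taken from [3, 4]; see also [7] for the periodic case.

**Proposition.** *Two solutions of (1) with the same initial value and with $U_1,U_2\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ coincide.*

*Proof.* Here $C$ may also depend on $\|U_i\|_{L^\infty L^2}$. Set $v=u_1-u_2$, $R=Q_1-Q_2$, $V=U_1-U_2$, $w=\Lambda^{-1}v$, and

$$
X=\|V\|_{-1/2},\qquad Y=\|V\|_{1/2},\qquad k=1+\|U_1\|_1+\|U_2\|_1\in L^2(0,T).
$$

By Hölder's inequality, each product occurring in $u\otimes u$, $\sigma(Q)$, $B(u,Q)$ and $f(Q)+aQ$ lies in $L^2L^{4/3}\subset L^2H^{-1}$, for either solution. Thus $\partial_tV\in L^2H^{-2}$, while $\Lambda^{-1}V\in L^2H^2$. Mollifying in space shows that $X^2$ is absolutely continuous, with derivative $2(\partial_tV,\Lambda^{-1}V)$. Identity (4) extends by density to $w,Q\in H^2$. We obtain

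$$
\tfrac12(X^2)'+\mu Y^2\le\mu X^2+C\sum_{j=1}^5|I_j|,
$$

where

$$
\begin{aligned}
I_1&=(u_1\otimes v+v\otimes u_2,\nabla w),& I_2&=(B(u_2,R),\Lambda R),\\
I_3&=(B(w,R),\Lambda^2Q_2),& I_4&=(f(Q_1)-f(Q_2),\Lambda R),\\
I_5&=(B(v,Q_1),\Lambda R)-(B(w,Q_1),\Lambda^2R).
\end{aligned}
$$

The Sobolev embedding $H^{1/2}(\mathbb R^2)\subset L^4$ and interpolation give

$$
\|(w,R)\|_{L^4}\le CX,\qquad\|(v,\nabla w,\nabla R,\Lambda R)\|_{L^4}\le CY,\qquad\|V\|_0\le(XY)^{1/2},\qquad\|u_i\|_{L^4}\le Ck^{1/2}.
$$

Also $|f(Q_1)-f(Q_2)|\le C(1+|Q_1|^2+|Q_2|^2)|R|$ and $\|Q_i\|_{L^4}\le C$. Hölder's inequality now yields, for $j\le4$,

$$
|I_j|\le C\big(kXY+k^{1/2}X^{1/2}Y^{3/2}\big).\tag{12}
$$

For $I_5$, use (5) and $|1-\langle\xi\rangle/\langle\eta\rangle|\le|\zeta|/\langle\eta\rangle$. With $\hat W=|\hat V|$ and $\hat G=|\hat U_1|$, we get

$$
\begin{aligned}
|I_5|&\le C\int_*\Big(1+\frac{\langle\zeta\rangle}{\langle\eta\rangle}\Big)\hat W(\xi)\hat W(\eta)\hat G(\zeta)\\
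&\le C\|W\|_{L^4}\Big(\|W\|_0\|G\|_{L^4}+\|\Lambda^{-1}W\|_{L^4}\|G\|_1\Big).
\end{aligned}
$$

So (12) holds for $j=5$ as well. Young's inequality gives $(X^2)'\le Ck^2X^2$. Since $X(0)=0$, Gronwall's lemma gives $X\equiv0$. ∎
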